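# Posterior Prices: Tight Order-Competitive Ratios for Correlated Online Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-competitive ratio compares an online algorithm that does not know the arrival order with the best online algorithm that does. For independent values, the known guarantees against this benchmark improve on prophet inequalities by constant factors, and so does the use of randomization (Chen, Sun and Tang, EC 2024).

We show that both improvements become exponential when values are correlated. For combinatorial auctions with $n$ arbitrarily correlated XOS buyers, which include edge-weighted bipartite matching, the best ratio against the prophet is $\Theta(1/n)$. We prove that the optimal order-competitive ratio is $(1+o(1))/\ln n$, regardless of the number of items. Deterministic algorithms achieve only $O(\log n/n)$. The same bounds hold with $D$ in place of $n$ when each buyer is correlated with fewer than $D$ others. We also obtain exponential improvements for Markov random fields, mixtures of product distributions and matroids, as well as an extension to subadditive buyers.

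## 1 Introduction

Prophet inequalities show how much a prior can help an online algorithm. A gambler who may keep one of $n$ independent rewards can secure half of the expected maximum [KS78, Sam84]. The same guarantee holds in combinatorial auctions with XOS buyers [FGL15]. Independence is essential here. With correlated rewards the guarantee drops to $1/n$, even for a single item and a known arrival order [HK92].

Ezra, Feldman, Gravin and Tang [EFGT23] proposed a less demanding comparison. Their *order-competitive ratio* measures an algorithm that does not know the arrival order against the optimal online algorithm that does. For one item and independent values, they showed that the best deterministic ratio is $1/\varphi\approx0.618$. Chen, Sun and Tang [CST24] achieved $0.732$ with randomization and proved an upper bound of $0.829$. Sun, Tang and Wang [STW25] beat $1/2$ for matching with independent Bernoulli arrivals.

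These results improve the prophet guarantee by a constant factor. Ezra and Garbuz [EG23] asked whether the new benchmark permits asymptotic improvements. They found that, in each of three combinatorial settings, the known asymptotic impossibility results carry over.

This leaves a basic question. *Where the prophet is out of reach, can an order-unaware algorithm still come close to the online optimum?*

### 1.1 Our Contributions

We answer this question for correlated values. For an integer $D\ge1$, we call a joint distribution of valuations $v_1,\dots,v_n$ **$D$-correlated** if it satisfies at least one of the following conditions.

- **(A) Sparse dependence.** Each $v_t$ is pairwise independent of all but at most $D-1$ of the other valuations. Every distribution satisfies this with $D=n$.
- **(B) Bounded distortion.** $\Pr[v_s=w\mid v_t=w']\le2^D\Pr[v_s=w]$ for all $s\ne t$ and all $w,w'$. A Markov random field of maximum weighted degree $\Delta$ satisfies this with $D=O(1+\Delta)$ [CO21].
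- **(C) Few worlds.** The distribution is a known mixture of $D$ product distributions.

In each model, the best ratio against the prophet is $\Theta(1/D)$.

**Theorem 1.1.** *For combinatorial auctions with $D$-correlated XOS buyers, there is a randomized order-unaware algorithm with order-competitive ratio at least $1/(\ln D+12)$.*

The bound does not depend on the number of buyers or items. Under (A) and (B), its leading constant is optimal. The next two theorems go beyond XOS auctions.

**Theorem 1.2.** *For $m$ items and subadditive buyers satisfying (A), there is an algorithm with order-competitive ratio at least*
$$\frac1{2\lceil\log_2D\rceil+8\lceil\log_2\log_2(4m)\rceil}.$$

For a downward-closed family $\mathcal F$, let $\rho(\mathcal F)\ge1$ be the optimal randomized competitive ratio of the *unweighted worst-case* problem. In that problem, an oblivious adversary presents some of the elements one by one, and the goal is to accept a large feasible set.

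**Theorem 1.3.** *Consider $n\ge2$ boxes with arbitrarily correlated values and a downward-closed constraint $\mathcal F$ whose largest feasible set has size $r$. There is an algorithm with order-competitive ratio at least $1/(1+\rho(\mathcal F)\ln(nr))$.*

The greedy algorithm gives $\rho=1$ for matroids, $\rho\le2$ for matchings with edge arrivals, and $\rho\le p$ for intersections of $p$ matroids.

Our results concern the dependence on $D$ and $n$. They do not improve the constants known for independent values, and we do not determine the optimal constant in the setting of [CST24].

**Our Techniques.** We price each item at a fraction of the posterior mean of a *hindsight price*. The hindsight price depends on the valuations but not on their order. Its posterior mean is therefore the same for our algorithm and for the order-aware benchmark.

For a single item, a rule of this kind appears in recent work of AmaniHamedani, Aouad, Işık, Kesselheim and Saberi [AAI+26] on stopping with a known order. They turn a $1/\alpha$ prophet inequality into a $1/(1+\ln\alpha)$ approximation of the online optimum, and this step does not use the future order. The single-item algorithm is thus due to them. Our contributions are the multi-item theorems and the hardness results.

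With many items, the analysis must also pay for the buyers' utilities, which do not shrink when item prices are scaled down. We handle this by scaling the prophet's *supply* instead of its value.

> **Observation.** In an XOS auction, suppose an order-unaware algorithm earns a constant fraction of the welfare of a prophet who owns only a $1/D$ fraction of each item. Then some order-unaware algorithm is $1/(\ln D+O(1))$ order-competitive.

Lemma 4.1 proves this for every joint distribution. Lemma 4.2 verifies the hypothesis in each of the three models.

**Hardness Results.** Under (A) or (B), no randomized algorithm beats $1/(\ln D-O(\log\log D))$, even for one item. We do not know whether Theorem 1.1 is tight under (C).

In all three models, deterministic algorithms are only $O(\log D/D)$ order-competitive. The gap between deterministic and randomized algorithms, first established in [CST24], is therefore exponential under correlation.

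Finally, the factor $\rho(\mathcal F)$ in Theorem 1.3 is necessary. For classes of constraints closed under adding parallel copies of elements, a polylogarithmic order-competitive ratio is possible exactly when the unweighted worst-case problem has a polylogarithmic ratio.

### 1.2 Related Works

Prophet inequalities for Markov random fields were introduced by Cai and Oikonomou [CO21]. The loss was reduced to $O(\Delta)$ for one item by Livanos, Patton and Singla [LPS24], and for XOS auctions by Gao, Gergatsouli, Patton and Singla [GGPS25]. Against the online optimum, Theorem 1.1 loses only $\ln(1+\Delta)+O(1)$. Model (C) is studied for one item in [AAI+26].

Abdallah and Wajc [AW26] consider pairwise independent values. They show that an algorithm ignorant of the *correlations* gains nothing from the online benchmark. Our results show that ignorance of the *order* is much cheaper.

When the order is known, approximating the online optimum is a computational question [PPSW21]. In that setting, [AAI+26] iterate their step to obtain an approximation scheme for one item. Theorem 5.1 shows that without the order, a single step is already asymptotically optimal.

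We use several existing ideas:

- comparing a reward with a positive martingale, from Jamshidian's multiplicative duality [Jam04];
- exponentially increasing prices [BGN03], and selling virtual copies before rounding [KV12];
- Alaei's online rounding [Ala14];
- following the posterior of a hindsight solution [KMPS26];
- for subadditive buyers, the geometric price scales of [BBM08] and the telescoping argument of [DKL20];
- for hardness, the classical correlated chain [HK92] and the good and bad orders of [EG23].

## 2 Preliminaries

There are $m$ items and $n$ buyers. The profile $\mathbf v=(v_1,\dots,v_n)$ is drawn from a known joint distribution with finite support. Each valuation $v_t:2^{[m]}\to\mathbb R_{\ge0}$ is monotone, with $v_t(\emptyset)=0$.

Buyers arrive in an order $\pi$ that is fixed before $\mathbf v$ is drawn. On arrival, a buyer reveals her identity and valuation, and irrevocably receives a set of unsold items. The objective is expected welfare. Prices are only an algorithmic device, and we make no incentive or running-time claims.

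For a vector $z$, we write $z(S)=\sum_{i\in S}z_i$. A valuation is *subadditive* if $v(S\cup T)\le v(S)+v(T)$. It is *XOS* if it is a maximum of nonnegative additive functions. XOS valuations are subadditive, and they include submodular and unit-demand valuations. Using the additive function that attains $v(S)$, every XOS valuation and every random set $T$ satisfy
$$\Pr[i\in T]\ge p\ \text{ for all }i\in S\quad\Longrightarrow\quad\mathbb E[v(S\cap T)]\ge p\cdot v(S).\tag{1}$$

In Theorem 1.3, each $v_t$ is instead a nonnegative number, the value of box $t$. The algorithm earns the total value of a set in $\mathcal F$. We assume that all singletons are feasible.

**Online Benchmark.** We write $\mathsf{OPT}(\pi)$ for the expected welfare of the best online algorithm that knows $\pi$. By backward induction, this algorithm may be taken to be deterministic.

**Order-Competitive Ratio.** An order-unaware algorithm is $\Gamma$ order-competitive if $\mathsf{ALG}(\pi)\ge\Gamma\cdot\mathsf{OPT}(\pi)$ for every $\pi$. We prove bounds of the form
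$$\mathsf{OPT}(\pi)\le\sum_j\lambda_j\,\mathsf{ALG}_j(\pi)\qquad\text{for all }\pi.$$
Running $\mathsf{ALG}_j$ with probability proportional to $\lambda_j$ then gives the ratio $1/\sum_j\lambda_j$.

In each analysis we fix $\pi$, omit it from the notation, and number the buyers in order of arrival.

**Posterior Means.** Let $H_t=(v_1,\dots,v_t)$. If $X$ is a function of the profile, an order-unaware algorithm can evaluate $Z_t=\mathbb E[X\mid H_t]$ at time $t$. Whenever $Y$ is determined by $H_t$ and independent random coins,
$$\mathbb E[YZ_t]=\mathbb E[YX].\tag{2}$$

### 2.1 Two rounding lemmas

An *online fractional allocation* chooses weights $x_t(S)\ge0$ with $\sum_Sx_t(S)\le1$, as a function of the first $t$ arrivals. We write $x_{ti}=\sum_{S\ni i}x_t(S)$. Its *value* is $\mathbb E\sum_{t,S}x_t(S)v_t(S)$. When we sample from such weights, the remaining probability goes to $\emptyset$.

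**Lemma 2.1.** *Suppose the buyers are XOS and an online fractional allocation always satisfies $\sum_tx_{ti}\le b$ for every item $i$. Then an order-unaware algorithm earns a $1/(1+b)$ fraction of its value.*

*Proof.* Condition on the profile, and let $y_{ti}=\sum_{s<t}x_{si}$. Buyer $t$ draws a set $S$ from $x_t$. She receives each unsold $i\in S$ with probability $1/(1+b-y_{ti})\le1$.

Suppose that item $i$ is unsold before time $t$ with probability $1-y_{ti}/(1+b)$, as is true for $t=1$. Then, given $S$, the buyer receives each $i\in S$ with probability exactly $1/(1+b)$. This gives the same formula at time $t+1$, so it holds throughout. The lemma follows from (1). ∎

A *plan* is a fractional allocation whose weights $x_t(S\mid v_t)$ depend only on the buyer's own identity and valuation. Its *congestion* is
$$\max_{t,w,i}\ \sum_{s=1}^n\mathbb E\big[x_{si}(v_s)\mid v_t=w\big].$$
To *execute* a plan, each buyer draws $S_t$ from her weights using independent coins. She receives $S_t\setminus C_t$, where $C_t=\bigcup_{s<t}S_s$. If the congestion is at most $q$, a union bound gives, in every order,
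$$\Pr[i\in C_t\mid v_t,S_t]\le q.\tag{3}$$

**Lemma 2.2.** *Suppose the buyers are XOS and a plan has congestion at most $2$. Then an order-unaware algorithm earns $1/8$ of its value.*

*Proof.* Multiply all weights by $1/4$ and execute the resulting plan. Its congestion is at most $1/2$. By (3) and (1), we keep half of its value. ∎

## 3 Posterior Prices: A Warm-up

We first prove Theorem 1.3, which needs only one posterior mean. For $r=1$, this is the argument of [AAI+26], with the sum of the values in place of their maximum.

**The algorithm.** Let $X=\sum_tv_t$ and $Z_t=\mathbb E[X\mid H_t]$, so that $v_t\le Z_t$. Let $\varepsilon=1/(nr)$, and draw $\theta\in[\varepsilon,1]$ with density $1/(\theta\ln(nr))$. Call box $t$ *eligible* if $v_t\ge\theta Z_t$. Present the eligible boxes to an optimal unweighted worst-case algorithm, and accept the boxes that it accepts.

*Proof of Theorem 1.3.* Fix $\theta$ and write $\rho=\rho(\mathcal F)$. Let $E_\theta$ be the eligible set, $A$ the accepted set, and $O$ the set chosen by $\mathsf{OPT}$.

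Given the profile, the eligible sequence is fixed and $O\cap E_\theta$ is feasible. Hence $\mathbb E[\,|A|\mid\mathbf v]\ge|O\cap E_\theta|/\rho$. Applying (2) twice,
$$\mathbb E\sum_{t\in A}v_t\ \ge\ \theta\,\mathbb E\sum_{t\in A}Z_t\ =\ \theta\,\mathbb E\big[X|A|\big]\ \ge\ \frac\theta\rho\,\mathbb E\big[X|O\cap E_\theta|\big]\ =\ \frac\theta\rho\,\mathbb E\sum_{t\in O}Z_t\mathbf 1[v_t\ge\theta Z_t].$$
Since $v_t\le Z_t$, we have $\int_\varepsilon^1Z_t\mathbf 1[v_t\ge\theta Z_t]\,d\theta\ge v_t-\varepsilon Z_t$. Averaging over $\theta$ and using (2) again,
$$\rho\ln(nr)\cdot\mathsf{ALG}\ \ge\ \mathsf{OPT}-\varepsilon\,\mathbb E\big[X|O|\big]\ \ge\ \mathsf{OPT}-\frac{\mathbb E[X]}n.$$
A second algorithm waits for the box with the largest mean and earns at least $\mathbb E[X]/n$. Mixing the two proves the theorem. ∎

## 4 Posterior Prices with Scarce Supply

The warm-up compares every box with the whole instance, so its loss grows with the size of the instance. We now give each item its own hindsight price.

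**The scarce prophet.** For each profile, consider the configuration LP with supply $1/D$:
$$\max\ \sum_{t,S}x_t(S)v_t(S)\quad\text{s.t.}\quad\sum_Sx_t(S)\le1\ \ \forall t,\qquad\sum_tx_{ti}\le\frac1D\ \ \forall i,\qquad x\ge0.$$
Let $\mathsf P_D$ be its expected optimal value. For each profile, fix an optimal solution $x^*$ and an optimal dual solution $(u,X)\ge0$, chosen without reference to the order. Then
$$v_t(S)\le u_t+X(S)\quad\forall t,S,\qquad\qquad\mathsf P_D=\mathbb E\Big[\sum_tu_t+\frac1D\sum_iX_i\Big].\tag{4}$$
Let $Z_{ti}=\mathbb E[X_i\mid H_t]$ and $\bar u_t=\mathbb E[u_t\mid H_t]$. Since $H_t$ determines $v_t$,
$$v_t(S)\le\bar u_t+Z_t(S)\qquad\forall t,S.\tag{5}$$

**Lemma 4.1.** *For XOS buyers with any joint distribution, and any $D\ge1$, there is an order-unaware algorithm $\mathsf{ALG}$ such that, in every order,*
$$\mathsf{OPT}\le\mathsf P_D+(\ln D+2)\cdot\mathsf{ALG}.$$

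**Lemma 4.2.** *For $D$-correlated XOS buyers, there is an order-unaware algorithm $\mathsf{BASE}$ such that $\mathsf P_D\le10\cdot\mathsf{BASE}$ in every order.*

We first draw the consequences and then prove the lemmas.

*Proof of Theorem 1.1.* The lemmas give $\mathsf{OPT}\le10\cdot\mathsf{BASE}+(\ln D+2)\cdot\mathsf{ALG}$. Mix the two algorithms. ∎

Since $\mathsf P_D$ is at least $1/D$ of the prophet's welfare, Lemma 4.2 also gives the $\Omega(1/D)$ prophet guarantee mentioned in the introduction.

### 4.1 Proof of Lemma 4.1

**The virtual market.** The market has parameters $\varepsilon\in(0,1]$, $g>1$ and an integer $N\ge1$. Let $B$ be the least nonnegative integer with $\varepsilon g^B\ge1$. Each item has $B$ virtual copies, and is *open* while a copy remains.

Buyer $t$ shops for $N$ rounds. In each round:

- An open item $i$ with $k$ copies already sold costs $\varepsilon g^kZ_{ti}$.
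- The buyer chooses a set of open items that maximizes value minus price, and buys one copy of each.

Let $k_{ti}$ be the number of copies of $i$ sold when buyer $t$ leaves, with $k_{0i}=0$. Let $U_t$ be her total utility over the $N$ rounds. Her total payment is
$$R_t=\frac{\varepsilon}{g-1}\sum_iZ_{ti}\big(g^{k_{ti}}-g^{k_{t-1,i}}\big).\tag{6}$$
The total value of all purchased sets is $W=\sum_t(U_t+R_t)$.

Give each purchased set weight $1/N$. This is an online fractional allocation with load at most $B/N$ on every item. By Lemma 2.1, an order-unaware algorithm satisfies
$$\frac{\mathbb E[W]}N\le\Big(1+\frac BN\Big)\cdot\mathsf{ALG}.\tag{7}$$

**Claim 4.3.** *Suppose the market is run with nonnegative vectors $Z_t$ satisfying (5). Then for every profile, buyer $t$ and set $S$,*
$$v_t(S)\le\bar u_t+\frac{U_t}N+\varepsilon\sum_{i\in S}g^{k_{ti}}Z_{ti}.$$

*Proof.* Let $S'$ be the items of $S$ that are still open when buyer $t$ leaves, and let $S''=S\setminus S'$.

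The set $S'$ was available in each of her rounds, at no more than its price when she leaves. Hence
$$v_t(S')\le\frac{U_t}N+\varepsilon\sum_{i\in S'}g^{k_{ti}}Z_{ti}.$$
Each $i\in S''$ has $\varepsilon g^{k_{ti}}\ge1$, so (5) gives
$$v_t(S'')\le\bar u_t+\varepsilon\sum_{i\in S''}g^{k_{ti}}Z_{ti}.$$
Add the two bounds and use subadditivity. ∎

Now take $\varepsilon=1/D$, $N=\lceil\ln D\rceil+1$ and $g=1+1/N$. Since $\ln g\ge1/(N+1)$, we have $B\le(N+1)\ln D+1$, and so $B/N\le\ln D+1$.

Let $O_t$ be the set that $\mathsf{OPT}$ gives to buyer $t$. Both $O_t$ and $k_{ti}$ are determined by $H_t$. This is where we use that the benchmark is online. By (2), and because the sets $O_t$ are disjoint,
$$\mathbb E\sum_t\sum_{i\in O_t}g^{k_{ti}}Z_{ti}=\mathbb E\sum_t\sum_{i\in O_t}g^{k_{ti}}X_i\le\mathbb E\sum_ig^{k_{ni}}X_i.$$
Applying (2) to (6) makes the payments telescope:
$$\frac1N\,\mathbb E\sum_tR_t=\varepsilon\,\mathbb E\sum_i\big(g^{k_{ni}}-1\big)X_i.$$
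Sum Claim 4.3 over $t$ with $S=O_t$. The last two displays and (4) give
$$\mathsf{OPT}\le\mathbb E\sum_tu_t+\frac1N\,\mathbb E\sum_t(U_t+R_t)+\varepsilon\,\mathbb E\sum_iX_i=\mathsf P_D+\frac{\mathbb E[W]}N.$$
Together with (7), this proves the lemma. ∎

### 4.2 Proof of Lemma 4.2

**Sparse dependence (A).** Consider the plan $x_t(S\mid w)=\mathbb E[x_t^*(S)\mid v_t=w]$. Its value is $\mathsf P_D$. It satisfies $x_{ti}(w)\le1/D$ and $\sum_t\mathbb E[x_{ti}(v_t)]\le1/D$.

Fix a buyer $t$. She and the buyers who depend on her contribute at most $D\cdot(1/D)=1$ to the congestion. The remaining buyers contribute at most $1/D$ in total. Lemma 2.2 gives $\mathsf P_D\le8\cdot\mathsf{BASE}$.

**Bounded distortion (B).** Let $\varepsilon=2^{-D}$. Let $V$ be the largest value of a plan with $\sum_t\mathbb E[x_{ti}(v_t)]\le\varepsilon$ for every $i$. Such a plan has congestion at most $1+2^D\varepsilon=2$. By Lemma 2.2, some algorithm satisfies $V\le8\cdot\mathsf{ALG}_1$.

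By LP duality, there are functions $a_t(\cdot)\ge0$ and *constant* prices $c_i\ge0$ with
$$v_t(S)\le a_t(v_t)+c(S)\quad\forall t,S,\qquad\qquad V=\mathbb E\sum_ta_t(v_t)+\varepsilon\sum_ic_i.$$
Run the virtual market with $Z_t=c$, this $\varepsilon$, $g=2$ and $N=D$. Then $B=D$, and (7) gives $\mathbb E[W]/D\le2\cdot\mathsf{ALG}_2$.

Because $c$ is constant, the payments telescope for every profile:
$$\sum_tR_t=\varepsilon\sum_i(2^{k_{ni}}-1)c_i.$$
Apply Claim 4.3 with $\bar u_t=a_t(v_t)$, multiply by $x_t^*(S)$, and sum over $t$ and $S$:
$$\sum_{t,S}x_t^*(S)v_t(S)\le\sum_t\Big(a_t(v_t)+\frac{U_t}D\Big)+\frac\varepsilon D\sum_i2^{k_{ni}}c_i\le\sum_ta_t(v_t)+\varepsilon\sum_ic_i+\frac WD.$$
Taking expectations gives $\mathsf P_D\le8\cdot\mathsf{ALG}_1+2\cdot\mathsf{ALG}_2$. Mix the two algorithms.

**Few worlds (C).** Let $\xi\in[D]$ be the hidden component of the mixture. For each world $h$, define the plan
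$$x_t^h(S\mid w)=\mathbb E[x_t^*(S)\mid v_t=w,\ \xi=h].$$
Set the weights to zero if $v_t=w$ is impossible in world $h$. Then $x_{ti}^h\le1/D$ and $\sum_t\mathbb E[x_{ti}^h(v_t)\mid\xi=h]\le1/D$.

Let $C_t^h$ be the set of items $i$ with $\sum_{s<t}x_{si}^h(v_s)>2/D$. For each $h$ and $S$, buyer $t$ puts weight
$$\Pr[\xi=h\mid H_t]\cdot x_t^h(S\mid v_t)$$
on the set $S\setminus C_t^h$. Her total weight is at most $1$. Each world adds at most $3/D$ to the load of an item, so the total load is at most $3$.

By the tower rule, the value of this fractional allocation is
$$\mathbb E\sum_{t,S}x_t^\xi(S\mid v_t)\,v_t\big(S\setminus C_t^\xi\big).$$
Given $\xi$, the set $C_t^\xi$ is independent of $v_t$. By Markov's inequality, it contains each item with probability at most $1/2$. By (1), the value is at least $\mathsf P_D/2$. Lemma 2.1 with $b=3$ gives $\mathsf P_D\le8\cdot\mathsf{BASE}$. ∎

### 4.3 Proof of Theorem 1.2

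Inequality (1) can fail for subadditive valuations, so we replace both uses of rounding.

**From the online optimum to the scarce prophet.** Let $L=\lceil\log_2D\rceil$ and $\theta_j=2^{-j}$. For $j\in[L]$, algorithm $\mathsf{POST}_j$ gives buyer $t$ her favorite set of unsold items at prices $\theta_jZ_t/2$.

Let $O_t$ be the set that $\mathsf{OPT}$ gives to buyer $t$. Define
$$\phi_{tj}=\max_{S\subseteq O_t}\big(v_t(S)-\theta_jZ_t(S)\big),$$
and let $Q_{tj}$ attain the maximum. By (5), $\phi_{t0}\le\bar u_t$. Using $Q_{tj}$ as a candidate at scale $j-1$ gives $\phi_{tj}-\phi_{t,j-1}\le\theta_jZ_t(Q_{tj})$. Therefore
$$v_t(O_t)\le\phi_{tL}+\theta_LZ_t(O_t)\le\bar u_t+\frac1DZ_t(O_t)+\sum_{j=1}^L\theta_jZ_t(Q_{tj}).$$
Summing over $t$ and using (2) and (4),
$$\mathsf{OPT}\le\mathsf P_D+\sum_{j=1}^L\theta_j\,\mathbb E\sum_tX(Q_{tj}).$$

For every $T\subseteq Q_{tj}$, subadditivity and the optimality of $Q_{tj}$ give
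$$v_t(T)\ge v_t(Q_{tj})-v_t(Q_{tj}\setminus T)\ge\theta_jZ_t(T).$$
Let $A_t$ be the set of unsold items when buyer $t$ arrives in $\mathsf{POST}_j$. Her utility is then at least $\frac{\theta_j}2Z_t(Q_{tj}\cap A_t)$. Adding the revenue and applying (2),
$$\mathsf{POST}_j\ge\frac{\theta_j}2\,\mathbb E\Big[\sum_tX(Q_{tj}\cap A_t)+X(\text{sold items})\Big]\ge\frac{\theta_j}2\,\mathbb E\sum_tX(Q_{tj}).$$
The last step holds because the sets $Q_{tj}\setminus A_t$ are disjoint and consist of sold items. Hence
$$\mathsf{OPT}\le\mathsf P_D+2\sum_{j=1}^L\mathsf{POST}_j.\tag{8}$$

**Competing with the scarce prophet.** Let $f(q)$ be the largest value of a plan with congestion at most $q$. Let $\mathsf{EXEC}(q)$ be the welfare from executing an optimal such plan. Scaling the plan of case (A) by $1/4$ shows that $f(1/2)\ge\mathsf P_D/4$.

In $\mathsf{EXEC}(q)$, the conditional laws of $S_t\cap C_t$ given $v_t$ form another plan. By (3), its item marginals are at most $q$ times the original ones, so its congestion is at most $q^2$. Since $v_t(S_t\setminus C_t)\ge v_t(S_t)-v_t(S_t\cap C_t)$,
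$$\mathsf{EXEC}(q)\ge f(q)-f(q^2).$$

Next, take a plan with congestion at most $q$, so that $x_{ti}(w)\le q$. For a fixed item $i$, requesting $\{i\}$ with probability $x_{ti}(w)/(2q)$ is a plan with congestion at most $1/2$. Summing over items and using subadditivity gives $f(q)\le2qm\,f(1/2)$.

Let $q_j=2^{-2^j}$ and $J=\lceil\log_2\log_2(4m)\rceil$. Then $q_J\le1/(4m)$, and
$$\sum_{j=0}^{J-1}\mathsf{EXEC}(q_j)\ge f(1/2)-f(q_J)\ge\frac{f(1/2)}2\ge\frac{\mathsf P_D}8.$$
Substitute this into (8). Mixing the algorithms gives the ratio $1/(2L+8J)$. ∎

## 5 Hardness Results

The first two results hold already for selecting a single box.

**Theorem 5.1.** *For all sufficiently large $D$, there is a single-selection instance satisfying both (A) and (B) on which every randomized order-unaware algorithm has order-competitive ratio at most $1/(\ln D-4\ln\ln D-5)$.*

**Theorem 5.2.** *For all sufficiently large $D$, there is a single-selection instance satisfying (A), (B) and (C) on which every deterministic order-unaware algorithm has order-competitive ratio $O(\log D/D)$.*

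A *parallel extension* of $\mathcal F$ replaces each element by several copies. A set of copies is feasible if they come from distinct elements that form a set in $\mathcal F$.

**Theorem 5.3.** *Every downward-closed family $\mathcal F$ on $\ell$ elements has a parallel extension with $2\ell^5$ boxes, and a joint distribution of values, on which every order-unaware algorithm has order-competitive ratio at most $2/\rho(\mathcal F)$.*

### 5.1 Proof of Theorem 5.1

We build gadgets that the arrival order can switch on or off. Fix integers $k\ge1$ and $R\ge2$, and weights $x_1,\dots,x_k>0$. Let $T_1,\dots,T_k$ be independent, with
$$\Pr[T_j=s]=\frac{2^{-s}}R\qquad\text{for }s\in[R],$$
and $T_j=0$ otherwise. Let $M_0=1$ and $M_j=M_{j-1}\cdot2^{T_j}\mathbf 1[T_j\ge1]$. Then $(M_j)$ is a martingale with mean $1$.

Gadget $j$ consists of $R$ boxes, where box $(j,s)$ has value
$$x_jM_{j-1}\cdot2^s\,\mathbf 1[T_j\ge s].$$
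The gadgets arrive one after another, from $1$ to $k$. A gadget is *on* if its boxes arrive in decreasing order of $s$, and *off* if they arrive in increasing order.

**Lemma 5.4.** *Consider an online algorithm that accepts at most one box from each gadget. Let $\mathcal A_j$ be the event that it accepts a box from gadget $j$.*

1. *Its expected reward from gadget $j$ is at most $x_j\,\mathbb E[M_k\mathbf 1_{\mathcal A_j}]$.*
2. *If gadget $j$ is on, accepting its first nonzero box earns $x_j$ in expectation.*
3. *If gadget $j$ is off, the expected reward from it is at most $2x_j/R$.*

*Proof.* The largest value in gadget $j$ is $x_jM_j$. The event $\mathcal A_j$ is determined by $T_1,\dots,T_j$ and the algorithm's coins, so $\mathbb E[M_j\mathbf 1_{\mathcal A_j}]=\mathbb E[M_k\mathbf 1_{\mathcal A_j}]$. This proves the first statement. In an on gadget the first nonzero box is the largest, which proves the second.

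For the third, condition on $T_1,\dots,T_{j-1}$ and the coins. Let $s$ be the box that the algorithm accepts when $T_j=R$. If there is no such box, it never accepts a nonzero box of this gadget. Otherwise it accepts box $s$ whenever $T_j\ge s$, and it rejects every nonzero box when $T_j<s$. Its conditional reward is
$$x_jM_{j-1}2^s\Pr[T_j\ge s]\le\frac{2x_jM_{j-1}}R.$$
Taking expectations completes the proof. ∎

For an integer $L\ge2$, take
$$k=L^2+1,\qquad x_j=(1-1/L)^{-(j-1)},\qquad R=\lceil2L^2x_k\rceil.$$
Since $\sum_jx_j\le Lx_k$, the off gadgets contribute at most $1/L$ in total.

Let $\pi_J$ be the order in which exactly the first $J$ gadgets are on. Draw $J\in[k]$ with $\Pr[J\ge j]=1/x_j$. An order-aware algorithm can wait for gadget $J$, so
$$\mathbb E_J[\mathsf{OPT}(\pi_J)]\ge\mathbb E[x_J]=1+\sum_{j=2}^k\frac{x_j-x_{j-1}}{x_j}=1+L.$$

Fix an order-unaware algorithm, and let $p_j=\mathbb E[M_k\mathbf 1_{\mathcal A_j}]$ under the order $\pi_k$. The algorithm accepts only one box, so $\sum_jp_j\le\mathbb E[M_k]=1$. For $j\le J$, it cannot distinguish $\pi_J$ from $\pi_k$ during gadget $j$. By Lemma 5.4,
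$$\mathbb E_J[\mathsf{ALG}(\pi_J)]\le\sum_j\Pr[J\ge j]\,x_jp_j+\frac1L\le1+\frac1L.$$
Its order-competitive ratio is therefore at most $(1+1/L)/(1+L)=1/L$.

It remains to choose $L$. We have $x_k\le e^{L^2/(L-1)}\le e^{L+2}$, so the number of boxes is $kR\le19L^4e^L$. Taking $L=\lfloor\ln D-4\ln\ln D-4\rfloor$ gives $kR\le D/2$, so (A) holds. Every outcome of $(T_1,\dots,T_k)$ has probability at least $4^{-kR}\ge2^{-D}$, so (B) holds as well. ∎

### 5.2 Proof of Theorem 5.2

Let $\ell=\lfloor(D-1)/2\rfloor\ge3$ and $n=2\ell$. Draw $T\in\{0,\dots,n\}$ with $\Pr[T\ge s]=2^{-s}$. Box $s$ has value
$$y_s2^s\,\mathbf 1[T\ge s],\qquad\text{where }y_s=\ell^{-s/\ell}.$$
There are $n+1\le D$ profiles, each with probability at least $2^{-n}$. Thus (A), (B) and (C) all hold.

Fix a deterministic algorithm, and run it on the increasing order with $T=n$. If it accepts nothing, its expected reward in this order is zero. Otherwise, let $s$ be the box it accepts. As in Lemma 5.4, it then earns exactly $y_s$ in every order that starts with $1,\dots,s$. There are two cases.

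- If $s>\ell$, the benchmark can take box $1$. The ratio is at most $y_s/y_1\le1/\ell$.
- If $s\le\ell$, use the order $1,\dots,s,n,n-1,\dots,s+1$. Taking the first nonzero box after box $s$ earns
$$\sum_{j>s}y_j2^j\Pr[T=j]\ge\frac12\sum_{j>s}y_j\ge\frac{y_s}{2e}\Big\lfloor\frac\ell{\ln\ell}\Big\rfloor.$$

In both cases the ratio is $O(\log D/D)$. ∎

With $y_s=1$ for all $s$, the same instance gives the classical $O(1/D)$ bound against the prophet. In the increasing order, online algorithms earn at most $1$ and the prophet earns at least $n/2$.

### 5.3 Proof of Theorem 5.3

Use $k=\ell^2$ gadgets, with all weights equal to $1$ and $R=2\ell^3$. Index them lexicographically by pairs $(p,e)$, where $p\in[\ell]$ is a position and $e$ is an element of the ground set. The boxes of gadget $(p,e)$ are copies of $e$.

Given a nonempty sequence $\sigma=(e_1,e_2,\dots)$ of distinct elements, let $\pi_\sigma$ switch on exactly the gadgets $(p,e_p)$. Let $\mathrm{opt}(\sigma)\ge1$ be the size of the largest feasible subset of $\sigma$. By Lemma 5.4, $\mathsf{OPT}(\pi_\sigma)\ge\mathrm{opt}(\sigma)$.

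From a $\Gamma$ order-competitive algorithm we build an unweighted worst-case algorithm. Draw $T_1,\dots,T_k$ independently and uniformly from $[R]$. This distribution has density $M_k$ with respect to the original one. When $e_p$ arrives, simulate the given algorithm on all gadgets of position $p$. Accept $e_p$ if it accepts a box of gadget $(p,e_p)$.

The accepted set is feasible because $\mathcal F$ is downward-closed. By Lemma 5.4, its expected size is
$$\sum_{j\text{ on}}\mathbb E[M_k\mathbf 1_{\mathcal A_j}]\ge\mathsf{ALG}(\pi_\sigma)-\frac{2k}R\ge\Big(\Gamma-\frac1\ell\Big)\mathrm{opt}(\sigma).$$
Hence $\Gamma\le1/\rho(\mathcal F)+1/\ell$. Accepting the first element shows that $\rho(\mathcal F)\le\ell$, so $\Gamma\le2/\rho(\mathcal F)$. ∎
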